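\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\rr}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\m}{\mathbf m}
\newcommand{\dd}{\mathrm d}
\newcommand{\ep}{\hfill\ensuremath{\Box}}
\numberwithin{equation}{section}

\title[Edgeworth expansions for observables]{Berry--Esseen bounds and Edgeworth expansions for observables in rank-based models and their hitting times}
\author{Claude}
\date{Autonomous unpublished manuscript}

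\begin{document}

\begin{abstract}
Almada Monter, Shkolnikov and Zhang have shown that the macroscopic observables of a rank-based model with $n$ particles, and their hitting times, are asymptotically Gaussian. We prove that the error in both limit theorems has the optimal order $n^{-1/2}$, and we compute its leading term. Our assumptions on the model are also weaker: the coefficients are Lipschitz, and the initial law may have atoms and needs only slightly more than three moments on the scale of the observable. The exponents in these assumptions cannot be lowered. The results apply to the standard measures of market diversity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The market entropy and the other diversity measures of \textsc{Fernholz} \cite{Fe} are smooth functions of a few averages over the logarithmic capitalizations of the $n$ companies in a market. For rank-based models, \textsc{Almada Monter}, \textsc{Shkolnikov} and \textsc{Zhang} \cite[Theorems 1.4 and 1.5]{ASZ} proved that such observables, and the times at which they first reach a given level, are asymptotically Gaussian. These theorems carry no error estimate. We show that the error in both is $O(n^{-1/2})$ and identify its leading term.

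\medskip

The model is the weak solution, unique in law by \cite{BP}, of
\begin{equation}\label{sde}
\dd X_i(t)=b\big(F_n(t,X_i(t))\big)\,\dd t+\sigma\big(F_n(t,X_i(t))\big)\,\dd W_i(t),\quad i=1,\ldots,n.
\end{equation}
Here $b:[0,1]\to\rr$, $\sigma:[0,1]\to(0,\infty)$, the $W_i$ are independent Brownian motions, and $F_n(t,\cdot)$ is the distribution function of $\varrho^{(n)}(t):=\frac1n\sum_i\delta_{X_i(t)}$. We write $\langle f,\mu\rangle$ for $\int f\,\dd\mu$. To measure growth, fix $\vartheta_+,\vartheta_->0$ and set
\[
\omega(x):=e^{\vartheta_+x_++\vartheta_-x_-},\qquad \mathcal E_r:=\big\{f\in C^r(\rr):\,f^{(r)}/\omega\text{ is bounded}\big\}.
\]

\begin{assumption}\label{asmp}
\begin{enumerate}[(a)]
\item The $X_i(0)$ are i.i.d.\ with a law $\lambda$ such that $\langle\omega^\theta,\lambda\rangle<\infty$ for some $\theta>3$.
\item The functions $b$ and $\sigma$ are Lipschitz.
\end{enumerate}
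\end{assumption}

In \cite{ASZ}, the law $\lambda$ has a bounded density and all exponential moments, and $b,\sigma$ have H\"older continuous derivatives. Assumption \ref{asmp} then holds for every $\omega$, so all models and all test functions $f$ of \cite{ASZ} are covered.

\medskip

Put $a:=\sigma^2/2$, $B(r):=\int_0^rb$ and $\Sigma(r):=\int_0^ra$. By the law of large numbers of \textsc{Jourdain} and \textsc{Reygner} \cite{JR}, $\varrho^{(n)}(\cdot)$ has a deterministic limit $\varrho(\cdot)$. Its distribution functions $R(t,\cdot)$ form the weak solution of
\begin{equation}\label{pme}
R_t=-B(R)_x+\Sigma(R)_{xx},\qquad R(0,\cdot)=F_\lambda,
\end{equation}
which is unique among continuous flows of distribution functions with locally integrable first moments. Let $q(t,\cdot)$ be the quantile function of $\varrho(t)$, and let $p(s,y;t,x)$ be the transition density of $\A_s:=b(R(s,y))\partial_y+a(R(s,y))\partial_y^2$. The fluctuation field of \textsc{Kolli} and \textsc{Shkolnikov} \cite{KoSh} can be written, after the substitution $u=R(s,y)$, as
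\begin{equation}\label{G}
G(t,x)=\int_\rr p(0,y;t,x)\,\beta(F_\lambda(y))\,\dd y-\int_0^t\!\!\int_0^1p(s,q(s,u);t,x)\,\sigma(u)\,\W(\dd s,\dd u),
\end{equation}
where $\beta$ is a Brownian bridge and $\W$ is an independent white noise.

\medskip

Given $t_1,\ldots,t_k>0$, $f_1,\ldots,f_k\in\mathcal E_1$ and a Borel map $J:\rr^k\to\rr^d$, let $\m_n$ and $\m$ have the components $\langle f_j,\varrho^{(n)}(t_j)\rangle$ and $\langle f_j,\varrho(t_j)\rangle$. Set
\[
Y_n:=\sqrt n\,\big(J(\m_n)-J(\m)\big),\qquad \xi_j:=-\int_\rr f_j'(x)\,G(t_j,x)\,\dd x,\qquad Y:=\sum_{j=1}^kJ_{x_j}(\m)\,\xi_j,
\]
and let $V$ be the covariance matrix of $Y$. This includes the finite-dimensional distributions, at positive times, of the observables in \cite[Theorem 1.4]{ASZ}. The correction to the Gaussian limit is expressed through
\[
\gamma_j(s,y):=\mathbf 1_{\{s<t_j\}}\int_\rr p(s,y;t_j,x)f_j'(x)\,\dd x,\quad \gamma:=\sum_jJ_{x_j}(\m)\gamma_j,\quad c(s,y):=\E[G(s,y)Y],
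\]
and the antiderivative $\Gamma$ of $\gamma(0,\cdot)$ with $\langle\Gamma,\lambda\rangle=0$. For $d=1$, let $\A'\gamma:=b'(R)\gamma_y+a'(R)\gamma_{yy}$ and
\begin{align}
\kappa_1[J]&:=\frac12\sum_{i,j}J_{x_ix_j}(\m)\,\E[\xi_i\xi_j]+\frac12\iint\big(b'(R)\gamma+a'(R)\gamma_y\big)R_y-\frac12\iint(\A'\gamma)\,\E[G^2],\label{k1}\\
\kappa_3[J]&:=\langle\Gamma^3,\lambda\rangle-3\iint\sigma(R)^2(\gamma^2)_y\,c\notag\\
&\qquad+3\sum_{i,j}J_{x_ix_j}(\m)\,\E[\xi_iY]\,\E[\xi_jY]-3\iint(\A'\gamma)\,c^2.\label{k3}
\end{align}
The integrals are taken with respect to $\dd y\,\dd s$. Those containing $(\gamma_j)_{yy}$ are improper at $s=t_j$, and their convergence is part of the result. For general $d$, define the cubic polynomial $\kappa(z):=\kappa_1[z\cdot J]+\frac16\kappa_3[z\cdot J]$, $z\in\rr^d$. We write $\varphi_V$ for the centered normal density with covariance $V$, $\Phi$ for the standard normal distribution function, and $\mathcal C$ for the convex Borel subsets of $\rr^d$.

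\begin{theorem}\label{thm1}
Let Assumption \ref{asmp} hold, let $f_1,\ldots,f_k\in\mathcal E_1$, let $J$ have a Lipschitz derivative near $\m$, and let $V$ be invertible. Then
\begin{equation}\label{BE1}
\sup_{A\in\mathcal C}\big|\pp(Y_n\in A)-\pp(Y\in A)\big|=O(n^{-1/2}).
\end{equation}
If $J$ is $C^2$ near $\m$, then
\begin{equation}\label{EW1}
\sup_{A\in\mathcal C}\bigg|\pp(Y_n\in A)-\int_A\Big(\varphi_V-\frac1{\sqrt n}\,\kappa(\nabla)\varphi_V\Big)\bigg|=o(n^{-1/2}).
\end{equation}
\end{theorem}

For the hitting times, take $d=1$ and $t_1=\cdots=t_k=t$, and write $\m_n(t)$, $\m(t)$, $v(t)$ for $\m_n$, $\m$, $V$. Put $Z_n(t):=J(\m_n(t))$ and $Z(t):=J(\m(t))$, and for a level $\ell\in\rr$ let
\[
\tau^{(n)}:=\inf\{t\ge0:Z_n(t)=\ell\},\qquad\tau:=\inf\{t\ge0:Z(t)=\ell\}.
\]
As in \cite{ASZ}, we assume $Z'(\tau)\ne0$. Changing the signs of $J$ and $\ell$ if needed, we take $Z'(\tau)>0$.

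\begin{theorem}\label{thm2}
Let Assumption \ref{asmp} hold and let $f_1,\ldots,f_k\in\mathcal E_3$. Suppose that $0<\tau<\infty$, that $J$ has a Lipschitz derivative near $\m([0,\tau])$, and that $Z'(\tau)>0$. Then $\chi:=\sqrt{v(\tau)}/Z'(\tau)$ is positive and
\begin{equation}\label{BE2}
\sup_{z\in\rr}\big|\pp\big(\sqrt n\,(\tau^{(n)}-\tau)\le\chi z\big)-\Phi(z)\big|=O(n^{-1/2}).
\end{equation}
If $J$ is $C^2$ near $\m([0,\tau])$, then $Z$ is $C^2$ and $v$ is $C^1$ near $\tau$, and uniformly in $z\in\rr$,
\begin{equation}\label{EW2}
\pp\big(\sqrt n\,(\tau^{(n)}-\tau)\le\chi z\big)=\Phi(z)+\frac{\mathsf p(z)\,\varphi_1(z)}{\sqrt n}+o(n^{-1/2}),
\end{equation}
where
\[
\mathsf p(z):=\frac1{\sqrt v}\Big(\kappa_1+\frac{\varsigma^2}{2Z'}\Big)+\frac{\kappa_3}{6v^{3/2}}(z^2-1)+\frac\chi2\Big(\frac{Z''}{Z'}-\frac{v'}v\Big)z^2.
\]
All quantities are evaluated at time $\tau$, and $\varsigma^2:=\langle\sigma(R(\tau,\cdot))^2(g')^2,\varrho(\tau)\rangle$ with $g:=\sum_jJ_{x_j}(\m(\tau))f_j$.
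\end{theorem}

\begin{rmk}\label{rmk:V}
For one scalar observable at distinct positive times $t$, the matrix $V$ is invertible as soon as none of the functions $\sum_jJ_{x_j}(\m(t))f_j$ is constant. Indeed, $z^\top Vz\ge\iint(z\cdot\gamma)^2\sigma(R)^2R_y$ and $R_y>0$. As $s$ increases to the last time with a non-zero coefficient in $z$, the function $z\cdot\gamma(s,\cdot)$ tends to a non-zero multiple of $\sum_jJ_{x_j}(\m(t))f_j'$.
\end{rmk}

\begin{rmk}
The function $J$ is only $C^1$ in \cite{ASZ}, but a rate requires more. Proposition \ref{prop:sharp} shows that the order $n^{-1/2}$ is attained, and that \eqref{BE1} can fail if $\nabla J$ or $b$ is merely H\"older continuous, or if $\theta<3$. We do not decide the borderline case $\theta=3$. The condition $\tau>0$ is needed because $\tau^{(n)}\ge0$.
\end{rmk}

The closest quantitative results for \eqref{sde} are the propagation of chaos estimate \cite[Theorem 1.6]{KoSh} and, for constant $\sigma$, the $O(1/n)$ bound on the bias due to \textsc{Bencheikh} and \textsc{Jourdain} \cite{BJ}. Rates in the central limit theorem for other mean field systems are obtained in \cite{BD}, \cite{BS}, \cite{CN}, \cite{HZZ}. There, the interaction is either smooth or confined to the drift, whereas the diffusion coefficient in \eqref{sde} is a discontinuous function of the configuration. We know of no earlier Berry--Esseen bound for rank-dependent volatilities or for the times $\tau^{(n)}$, and of no earlier Edgeworth expansion for \eqref{sde}.

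\medskip

Linearizing $Y_n$ leaves a remainder of size $n^{-1/2}$, and moment bounds on it give only $n^{-1/2+\eps}$ in \eqref{BE1}. Our main step is to show that a small Cameron--Martin shift of the noise translates $Y_n$ by a deterministic vector, up to $o(n^{-1/2})$. Consequently $Y_n$ contains an independent Gaussian summand, and it suffices to expand expectations of smooth functions. Several ingredients are borrowed. The contractivity of the ranked particles is from \cite{JR}, and a mild equation for $F_n$ is used for constant $\sigma$ in \cite{BJ}. The comparison of a martingale with its Gaussian limit through a backward heat equation is standard (see e.g.\ \cite{HZZ}), as is the $H^{-1}$ estimate for porous medium equations. The notation $\prec$ is adapted from \cite{EKY}.

\medskip

Section \ref{sec:prelim} couples the particles with $G$ and estimates the difference. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec:thm1} and \ref{sec:thm2}. Section \ref{sec:appl} treats the diversity measures and the optimality of the results.

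\section{Preliminaries}\label{sec:prelim}

Assumption \ref{asmp} is in force from now on, $n\ge3$, and $T$ exceeds all times considered. The constants $C<\infty$, $\delta\in(0,1]$ and $\alpha\in(0,1/2]$ may change from line to line. We fix $\theta'\in(1,\theta/3)$ and put $w:=\omega^{\theta'}$. Since $\log w$ is Lipschitz,
\[
w(y)^r\varphi_s(x-y)\le Cw(x)^r\varphi_{2s}(x-y)
\]
for bounded $r\in\rr$ and $s>0$. We use this without comment.

We write $\eta_n\prec r_n$, or $\eta_n=O_\prec(r_n)$, if $\|\eta_n\|_{L^N(\pp)}\le C_{N,\eps}n^\eps r_n$ for all $N\ge1$ and $\eps>0$, uniformly in any parameters. Such bounds can be multiplied, integrated over a parameter, and maximized over polynomially many indices. By the Burkholder--Davis--Gundy inequality, they pass from the square root of a quadratic variation to the running maximum of the martingale. An event is \emph{negligible} if its probability is $O(n^{-N})$ for all $N$. Taking geometric means shows that, for $j=1,2$ and small $\eps,\delta'>0$,
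\begin{equation}\label{interp}
\eta_n(y)\prec n^{-\delta}\wedge w(y)^{-j}\quad\Longrightarrow\quad\int_\rr\omega^{j+\eps}|\eta_n|\,\dd y\prec n^{-\delta'}.
\end{equation}
If $F^1,F^2$ are distribution functions with quantile functions $q^1,q^2$, then Fubini's theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{quant}
\begin{split}
\int_0^1|\phi(q^1)-\phi(q^2)|\,\dd u&\le\int_\rr|\phi'|\,|F^1-F^2|\,\dd y,\\
\int_0^1|\phi(q^1)-\phi(q^2)|^2\,\dd u&\le C_\eps\int_\rr\omega^\eps|\phi'|^2\,|F^1-F^2|\,\dd y.
\end{split}
\end{equation}

\subsection{The limiting equation}

\begin{lemma}\label{lem:pde}
For $0<s<t\le T$ the following hold.
\begin{enumerate}[(a)]
\item $C^{-1}\varphi_{t/C}*\lambda\le R_x(t,\cdot)\le C\varphi_{Ct}*\lambda$ and $|R(t,x)-R(s,x)|\le C\sqrt{(t-s)/s}$. In particular, $R_x\le Ct^{-1/2}w^{-3}$ and $\langle w^3,\varrho(t)\rangle\le C$.
\item On each strip $[t_0,T]\times\rr$ with $t_0>0$, the function $\Sigma(R)$ is $C^{1,2}$, $R_x$ is uniformly H\"older continuous, and $|R_t|+|\Sigma(R)_{xx}|\le C_{t_0}w^{-3}$.
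\item With $\nu_t(s):=(t-s)^{-1}+s^{-1}(s/t)^\alpha$,
\[
|\partial_y^ip(s,y;t,x)|\le C\nu_t(s)^{i/2}\varphi_{C(t-s)}(x-y),\qquad i=0,1,2.
\]
These derivatives are jointly continuous, and $p$ extends continuously to $s=0$. For $s\ge t/2$, we have $|\int p(s,y;t,x)\,\dd y-1|\le C((t-s)/t)^\alpha$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} For (a) and (b), mollify $b$, $\sigma$ and $\lambda$. Then \eqref{pme} has a classical solution \cite[Chapter V, Theorem 8.1]{LSU}, and $R_x$ solves $\rho_t=(a(R)\rho_x-b(R)\rho)_x$. The fundamental solution of this divergence form equation has two-sided Gaussian bounds whose constants depend only on $T$, ellipticity and the suprema of the coefficients \cite{Ar}. This gives the bounds on $R_x$. Testing \eqref{pme} against a mollifier of width $\sqrt{t-s}$ gives the bound on the time increments.

Thus $a(R)$ and $b(R)$ have bounded parabolic H\"older norms on $[t/4,t]\times\rr$ once time is rescaled by $t$ and space by $\sqrt t$. Both $\Sigma(R)$ and $\Sigma(1)-\Sigma(R)$ solve $U_t=a(R)U_{xx}-b(R)U_x$. The first is $O(w^{-3})$ for $x\le1$, and the second is $O(w^{-3})$ for $x\ge-1$. The interior Schauder estimates yield (b). All bounds are uniform in the mollification, and they pass to $R$ by uniqueness.

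For $s\ge t/4$, (c) follows from the parametrix construction \cite[Chapters 1 and 9]{Fr} after the same rescaling. This includes the last assertion, because $p$ differs from $\varphi_{2a(R(t,x))(t-s)}(x-y)$ by at most $C((t-s)/t)^\alpha\varphi_{C(t-s)}(x-y)$.

Let $s<t/4$. The case $i=0$ follows from the Chapman--Kolmogorov equation at time $t/2$ and the sub-Gaussian tails of a diffusion with bounded coefficients. The interior H\"older estimate of \cite{KrSa}, which needs no regularity of the coefficients, then gives
\[
|p(s,y;t,x)-p(s',z;t,x)|\le C\Big(\frac{|s-s'|+|y-z|^2}t\Big)^\alpha\big(\varphi_{Ct}(x-y)+\varphi_{Ct}(x-z)\big)
\]
for $s,s'\le t/2$. This provides the extension to $s=0$. For $i=1,2$, insert it into
\[
\partial_y^ip(s,y;t,x)=\int_\rr\partial_y^ip(s,y;2s,z)\,\big(p(2s,z;t,x)-p(2s,y;t,x)\big)\,\dd z
\]
to obtain the bound $Cs^{-i/2}(s/t)^\alpha\varphi_{Ct}(x-y)$. \ep

\medskip

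Throughout, we write $t':=(1-\eps_n)t$ with $\eps_n:=e^{-\log^2n}$. Lemma \ref{lem:pde} and \eqref{G} imply
\begin{equation}\label{basic}
|\partial_y^i\gamma_j(s,\cdot)|\le C\nu_{t_j}(s)^{i/2}\omega,\qquad\int_0^{t'}\nu_t(s)\,\dd s\le C\log^2n,\qquad\|G(t,x)\|_{L^2}\le Cw(x)^{-3/2}.
\end{equation}

\subsection{The coupling}

We replace each $X_i(0)$ by the closest point of the interval $I_n:=\{w\le\sqrt n\}$. This changes the law of the system by at most $n\lambda(I_n^c)=O(n^{-1/2-\delta})$ in total variation, so it suffices to prove the theorems for the modified system. We keep the notation, and $R$ is unchanged. Put $D_n:=F_n-R$ and $G_n:=\sqrt n\,D_n$.

Let $w_i^*:=\sup_{t\le T}w(X_i(t))$. Given the initial positions, each moment of $w_i^*/w(X_i(0))$ is bounded. Moreover, the variables $w(X_i(0))^2/n$ are independent, lie in $[0,1]$, and have a bounded total mean. Hence
\begin{equation}\label{mom}
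\E[(w_i^*)^3]\le C,\qquad\E[(w_i^*)^4]\le C\sqrt n,\qquad w_i^*\prec\sqrt n,\qquad\frac1n\sum_i(w_i^*)^2\prec1.
\end{equation}
Markov's inequality for $\varrho^{(n)}(t)$ and $\varrho(t)$ now gives
\begin{equation}\label{tails}
D_n(t,x)\prec w(x)^{-2}\wedge n^{3/2}w(x)^{-3}.
\end{equation}
In the interior of $I_n$, $G_n(0,\cdot)$ is the usual empirical process. Elsewhere it is deterministic and $O(\sqrt n\,w^{-3})=O(w^{-2})$, apart from the left endpoint of $I_n$. By Rosenthal's inequality,
\begin{equation}\label{init}
G_n(0,y)\prec w(y)^{-1},\qquad\|G_n(0,y)\|_{L^2}\le Cn^{1/4}w(y)^{-2}.
\end{equation}
By \cite{KMT}, the uniform empirical process can be coupled with a Brownian bridge so that their uniform distance exceeds $n^{-1/2}(C\log n+z)$ with probability at most $Ce^{-z/C}$. We may thus choose $\beta$, measurable at time $0$, with
\begin{equation}\label{kmt}
\sup_y|G_n(0,y)-\beta(F_\lambda(y))|\prec n^{-1/2}.
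\end{equation}

Ties between particles occur only on a Lebesgue null set of times, by the occupation time formula. So $\widehat W_l:=\sum_i\int_0^\cdot\mathbf 1_{\{X_i\text{ has rank }l\}}\dd W_i$, $l=1,\ldots,n$, are independent Brownian motions. Adding independent noise orthogonal to them, we obtain a white noise $\W$ with
\[
\widehat W_l(t)=\sqrt n\,\W\big([0,t]\times(\tfrac{l-1}n,\tfrac ln]\big).
\]
We define $G$ by \eqref{G} with these $\beta$ and $\W$. The next lemma is a form of the contractivity in \cite{JR}.

\begin{lemma}\label{lem:contr}
The order statistics $X_{(1)}\le\cdots\le X_{(n)}$ are a continuous non-anticipating function of the initial positions and the paths $\widehat W_l$. If each $\widehat W_l$ is perturbed by an $\eps$-Lipschitz function vanishing at $0$, then each $X_{(l)}$ changes by at most $C\eps$ on $[0,T]$.
\end{lemma}

\noindent\textbf{Proof.} The function $x_{(1)}+\cdots+x_{(l)}$ is concave, and it is locally linear where $x_{(l)}<x_{(l+1)}$. It\^o's formula for its mollifications gives
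\[
\dd X_{(l)}=b(l/n)\,\dd t+\sigma(l/n)\,\dd\widehat W_l+\dd\Lambda_{l-1}-\dd\Lambda_l.
\]
Here $\Lambda_0=\Lambda_n=0$, and $\Lambda_l$ is continuous, non-decreasing, and grows only when $X_{(l)}=X_{(l+1)}$. This is the Skorokhod problem with normal reflection in a convex cone. It has a unique solution for each continuous input, and the solution depends continuously on the input \cite{Ta}.

Let $\widetilde X,\widetilde\Lambda$ be the perturbed solution, $\Delta_l:=X_{(l)}-\widetilde X_{(l)}$, and $N$ even. The reflection contributes $N\sum_l(\Delta_{l+1}^{N-1}-\Delta_l^{N-1})(\dd\Lambda_l-\dd\widetilde\Lambda_l)\le0$ to $\dd\sum_l\Delta_l^N$. H\"older's inequality then yields $\|\Delta\|_{\ell^N}\le C\eps n^{1/N}$. Let $N\to\infty$. \ep

\medskip

Let $q_n(t,\cdot)$ be the quantile function of $\varrho^{(n)}(t)$. Put $b_n(u):=b(\lceil nu\rceil/n)$, define $a_n,\sigma_n$ likewise, and let $B_n,\Sigma_n$ be the antiderivatives of $b_n,a_n$ vanishing at $0$. Suppose that $\phi\in C^{1,2}$ and its derivatives are $O(\omega)$, locally uniformly in $s>0$. It\^o's formula for an antiderivative of $\phi$, together with \eqref{pme}, gives
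\begin{equation}\label{ito0}
\begin{split}
-\dd\!\int_\rr\phi D_n\,\dd y={}&\Big(\int_0^1\big(b_n\phi(q_n)+a_n\phi_y(q_n)-b\phi(q)-a\phi_y(q)\big)\dd u-\int_\rr\phi_sD_n\,\dd y\Big)\dd s\\
&+\frac1{\sqrt n}\int_0^1\phi(q_n)\,\sigma_n\,\W(\dd s,\dd u).
\end{split}
\end{equation}
Extend $b$ and $a$ by constants outside $[0,1]$. Set $H_n^b(r,z):=n\int_0^{z/\sqrt n}(b(r+u)-b(r))\,\dd u$, and define $H_n^a$ likewise. These functions vanish at $z=0$ together with their $z$-derivatives, and the derivatives are Lipschitz in $z$, uniformly in $r$ and $n$. We have
\[
\int_0^1b_n\big(\phi(q_n)-\phi(q)\big)\dd u=-\int_\rr\phi_y\big(B_n(F_n)-B_n(R)\big)\dd y
\]
and $|b_n-b|\le C/n$, and similarly for $a$. So \eqref{ito0} becomes
\begin{equation}\label{ito}
-\dd\!\int_\rr\phi G_n\,\dd y=\Big(\frac{\mathcal R_n[\phi]}{\sqrt n}-\int_\rr(\phi_s+\A_s\phi)G_n\,\dd y\Big)\dd s+\int_0^1\phi(q_n)\,\sigma_n\,\W(\dd s,\dd u),
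\end{equation}
where
\begin{align*}
\mathcal R_n[\phi]&=\mathcal D_n[\phi]-\int_\rr\big(\phi_yH_n^b(R,G_n)+\phi_{yy}H_n^a(R,G_n)\big)\dd y+O\Big(\int_\rr(|\phi_y|+|\phi_{yy}|)|D_n|\,\dd y\Big),\\
\mathcal D_n[\phi]&:=n\int_0^1\big((b_n-b)\phi(q)+(a_n-a)\phi_y(q)\big)\dd u.
\end{align*}

\subsection{Estimates on the fluctuation field}

For $0\le s\le t$, consider the martingale
\[
L_n^{t,x}(s):=\int_\rr p(0,y;t,x)G_n(0,y)\,\dd y-\int_0^{s\wedge t'}\!\!\int_0^1p(r,q_n(r,u);t,x)\,\sigma_n(u)\,\W(\dd r,\dd u).
\]
For $j=1,2$, its quadratic variation is at most $Cw(x)^{-2j}\int_0^{t'}(t-r)^{-1}\langle w^{2j},\varrho^{(n)}(r)\rangle\,\dd r$. Thus \eqref{mom} and \eqref{init} give
\begin{equation}\label{L}
L_n^{t,x}(s)\prec w(x)^{-1},\qquad\|L_n^{t,x}(s)\|_{L^2}\le Cn^{1/4}\log n\;w(x)^{-2}.
\end{equation}

\begin{proposition}\label{prop:field}
Uniformly in $(t,x)\in(0,T]\times\rr$,
\[
G_n(t,x)\prec w(x)^{-1},\quad G_n(t,x)-L_n^{t,x}(t)\prec n^{-1/2}w(x)^{-2},\quad G_n(t,x)-G(t,x)\prec n^{-1/4}.
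\]
\end{proposition}

\noindent\textbf{Proof. Step 1: the bound $D_n(t,x)\prec n^{-1/5}$.} The processes $(X_i(t\,\cdot)-x)/\sqrt t$ form a rank-based model with coefficients $\sqrt t\,b$ and $\sigma$. It is therefore enough to treat $(t,x)=(1,0)$, provided we use only the bounds on the coefficients, $\|D_n(0,\cdot)\|_\infty\prec n^{-1/2}$, and $R_x(1,\cdot)\le C$. Put
\[
\Psi(s,y):=\int_{-\infty}^y\big(D_n(s,z)-D_n(0,z)\big)\dd z,\qquad\upsilon(y):=\frac1{\cosh y},\qquad\mathcal H:=\int_\rr\Psi^2\upsilon\,\dd y,
\]
as well as $\mathfrak b:=B_n(F_n)-B(R)$ and $\mathfrak s:=\Sigma_n(F_n)-\Sigma(R)$. Apply \eqref{ito0} to a mollification of $\mathbf 1_{(-\infty,y]}$, use It\^o's formula for the square, and integrate against $\upsilon(y)\,\dd y$. After one integration by parts the mollification can be removed, which gives
\[
\dd\mathcal H=\int_\rr\Big(-2\mathfrak s\,\big(D_n-D_n(0,\cdot)\big)\upsilon-2\mathfrak s\Psi\upsilon'-2\mathfrak b\Psi\upsilon+\frac2n\Sigma_n(F_n)\upsilon\Big)\dd y\,\dd s+\dd\mathcal M.
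\]
Here $\mathcal M$ is a martingale with $\dd[\mathcal M]\le Cn^{-1}\mathcal H\,\dd s$. We have $\mathfrak sD_n\ge(\min a)D_n^2-C/n$, $|\mathfrak s|+|\mathfrak b|\le C(|D_n|+1/n)$ and $|\upsilon'|\le\upsilon$. By Young's inequality, the drift is at most $C(\mathcal H+\|D_n(0,\cdot)\|_\infty^2+1/n)$. It\^o's formula for $\mathcal H^N$ and Gronwall's lemma give $\mathcal H(1)\prec1/n$.

Suppose that $r:=|D_n(1,0)|\ge4\|D_n(0,\cdot)\|_\infty$. Since $F_n(1,\cdot)$ is monotone and $R(1,\cdot)$ is Lipschitz, $\Psi_y(1,\cdot)$ has constant sign and modulus at least $r/4$ on an interval of length $r/C$ adjacent to $0$. Hence $r^5\le C\mathcal H(1)$, and the bound follows.

\medskip

\noindent\textbf{Step 2: passing from $t$ to $t'$.} We claim that
\begin{equation}\label{cut}
G_n(t,x)=\int_\rr p(t',y;t,x)\,G_n(t',y)\,\dd y+O_\prec\big(n^{-1}w(x)^{-2}\big).
\end{equation}
Let $\bar a:=\max a$, $\alpha\le\min a/(4\bar a)$ and $h(r,y):=r^{-\alpha}e^{-y^2/(8\bar ar)}$. For all $u\in[0,1]$,
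\[
-h_r+a(u)h_{yy}+b(u)h_y\le\Big(-\frac{y^2}{16\bar ar^2}+\frac{|b(u)y|}{4\bar ar}\Big)h\le Ch.
\]
So $e^{-Cs}h(t-s+\eta^2,X_i(s)-x)$ is a supermartingale, and $\pp(|X_i(t)-x|\le\eta)\le C(\eta^2/t)^\alpha$ for all $\eta>0$. Also, $\pp(|X_i(t)-X_i(t')|>\sqrt t\,\eps_n^{1/4})\le C\eps_n^{1/2}$. Together with Lemma \ref{lem:pde}(a), this gives
\[
\E|D_n(t',y)-D_n(t,x)|\le C\big(|x-y|^2/t+\eps_n^{1/2}\big)^\alpha.
\]
By Lemma \ref{lem:pde}(c), the error in \eqref{cut} has $L^1$-norm at most $C\sqrt n\,\eps_n^{\alpha/2}$. It is bounded by $C\sqrt n$, so it is $O_\prec(n^{-N})$ for all $N$. By \eqref{tails}, it is also $O_\prec(n^2w(x)^{-3})$. A geometric mean of these bounds gives \eqref{cut}.

\medskip

\noindent\textbf{Step 3: bootstrap.} Use \eqref{cut}, and apply \eqref{ito} on $(0,t']$ with $\phi=p(\cdot,\cdot;t,x)$. We have $|\mathcal D_n[\phi]|\le C\nu_t(s)^{1/2}s^{-1/2}w(x)^{-3}$, whose integral over $(0,t)$ is $O(w(x)^{-3})$. In view of \eqref{tails},
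\[
|G_n(t,x)-L_n^{t,x}(t)|\le C\int_0^{t'}\!\!\int_\rr\nu_t(s)\,\varphi_{C(t-s)}(x-y)\,|D_nG_n|(s,y)\,\dd y\,\dd s+O_\prec\big(n^{-1/2}w(x)^{-2}\big).
\]
By Step 1, \eqref{basic} and \eqref{L}, a uniform bound $G_n\prec n^rw^{-1}$ therefore improves to $G_n\prec(1+n^{r-1/5})w^{-1}$. The bound holds with $r=1/2$ by \eqref{tails}, so three iterations prove the first assertion. Inserting it into the last display proves the second.

\medskip

\noindent\textbf{Step 4: comparison with $G$.} The initial terms of $L_n^{t,x}(t)$ and $G(t,x)$ differ by $O_\prec(n^{-1/2})$, by \eqref{kmt}. The stochastic integral in \eqref{G} over $[t',t]$ has variance $O(\eps_n^{1/2})$. On $[0,t']$, the first inequality in \eqref{quant} bounds the quadratic variation of the difference by
\[
C\int_0^{t'}\Big((t-s)^{-1/2}\int_\rr|p_y(s,y;t,x)D_n(s,y)|\,\dd y+\frac1{n^2(t-s)}\Big)\dd s\prec n^{-1/2}.
\]
This proves the third assertion. \ep

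\begin{lemma}\label{lem:holder}
For $t_0>0$, the map $G:[t_0,T]\times\rr\to L^2(\pp)$ is uniformly H\"older continuous.
\end{lemma}

\noindent\textbf{Proof.} Let $\eta$ be small, $|t-s|\le\eta^4$, $\eta\le x-y\le3\eta$ and $n=\lceil1/\eta\rceil$. Outside a negligible event, no particle moves by more than $\eta$ between times $s$ and $t$. Then $F_n(t,x)\ge F_n(s,y)$, and so $G_n(t,x)-G_n(s,y)\ge-C\sqrt\eta$. Proposition \ref{prop:field} gives $\E[(G(t,x)-G(s,y))_-]\le C\eta^{1/5}$. The increment is a centered Gaussian variable, so its $L^2$-norm obeys the same bound. If instead $|x-y|\le\eta$, compare both points with $(t,x+2\eta)$. \ep

\section{Proof of Theorem \ref{thm1}}\label{sec:thm1}

For use in Section \ref{sec:thm2}, we allow the times $t_j$ to depend on $n$ and converge to positive limits. The resulting dependence of $\m,\xi,Y,V,\gamma,\Gamma,c$ on $n$ is not shown. A superscript $\infty$ marks the objects at the limiting times, where the hypotheses are imposed. By Lemma \ref{lem:holder} and \eqref{basic}, $(\xi,Y)\to(\xi^\infty,Y^\infty)$ in $L^2$.

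The vector $\xi^{(n)}:=\sqrt n(\m_n-\m)$ has the components $-\int f_j'G_n(t_j,\cdot)\,\dd x$. Proposition \ref{prop:field} and \eqref{interp} give $\xi^{(n)}-\xi\prec n^{-\delta}$. Multiplying $J$ by a cutoff function changes $Y_n$ only on a negligible event, so we assume that $J$ has compact support and is globally $C^{1,1}$, respectively $C^2$. Define
\begin{align*}
M_n(s)&:=-\int_\rr\gamma(0,y)G_n(0,y)\,\dd y+\int_0^s\!\!\int_0^1\gamma(q_n)\,\sigma_n\,\dd\W,\\
M(s)&:=-\int_\rr\gamma(0,y)\beta(F_\lambda(y))\,\dd y+\int_0^s\!\!\int_0^1\gamma(q)\,\sigma\,\dd\W.
\end{align*}
Then $M_n(0)=n^{-1/2}\sum_i\Gamma(X_i(0))$ and $M(T)=Y$. With $H_n^J(z):=n(J(\m+z/\sqrt n)-J(\m))-\sqrt n\,\nabla J(\m)z$, put
\[
Q_n:=H_n^J(\xi)+\sum_jJ_{x_j}(\m)\int_0^{t_j'}\!\Big(\mathcal D_n[\gamma_j]-\int_\rr\big((\gamma_j)_yH_n^b(R,G)+(\gamma_j)_{yy}H_n^a(R,G)\big)\dd y\Big)\dd s.
\]
The proof rests on the decomposition
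\begin{equation}\label{dec}
Y_n=M_n(T)+\frac{Q_n}{\sqrt n}+O_\prec(n^{-1/2-\delta}),\qquad Q_n\prec1,\qquad M_n(s)-M(s)\prec n^{-\delta}.
\end{equation}
To obtain it, integrate \eqref{cut} against $f_j'$ and apply \eqref{ito} to $\gamma_j$ on $(0,t_j']$. The stochastic integrals of $\gamma_j$ over $[t_j',t_j]$ are $O_\prec(\eps_n^{1/2})$. Replacing $G_n$ by $G$ in $H_n^b$ or $H_n^a$ costs $C(|G_n|+|G|)|G_n-G|\prec n^{-1/4}w^{-1}$, and replacing $\xi^{(n)}$ by $\xi$ in $H_n^J$ costs $O_\prec(n^{-\delta})$. Now \eqref{basic} gives the first two claims. The third follows from \eqref{kmt}, \eqref{init}, \eqref{quant} and \eqref{interp}.

\medskip

Let $\|\mu\|_{\mathcal C}:=\sup_{A\in\mathcal C}|\mu(A)|$. We identify densities with measures. Theorem \ref{thm1} follows at once from the next three lemmas.

\begin{lemma}\label{lem:weak}
There are signed measures $\mu_n$ of bounded total variation such that
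\begin{equation}\label{weak}
\Big|\E[\psi(Y_n)]-\big\langle\psi,\varphi_V+n^{-1/2}\mu_n\big\rangle\Big|\le Cn^{-1/2-\delta}\|\psi\|_{C_b^6},\qquad\psi\in C_b^6(\rr^d).
\end{equation}
If $J$ is $C^2$, then $\|\mu_n-\mu\|_{\mathcal C}\to0$ for $\mu:=-\kappa^\infty(\nabla)\varphi_{V^\infty}$.
\end{lemma}

\begin{lemma}\label{lem:gauss}
Let $\eta=n^{-\eps}$, where $\eps>0$ is any sufficiently small number. On an extension of the probability space there is a vector $\widetilde Y_n=Y_n^\circ+\eta P_n\zeta$ such that
\begin{equation}\label{gauss}
\pp\big(|Y_n-\widetilde Y_n|>\sqrt{\eta/n}\big)=O(1/n).
\end{equation}
Here $\zeta$ is standard normal in $\rr^d$ and independent of $Y_n^\circ$, and the deterministic matrices $P_n$ converge to an invertible limit.
\end{lemma}

\begin{lemma}\label{lem:smooth}
Let $Y_n\prec1$ be any random vectors that satisfy \eqref{weak}, with $\mu_n$ of bounded total variation, and the conclusion of Lemma \ref{lem:gauss}. Then their laws obey $\|\mathcal L(Y_n)-\varphi_V\|_{\mathcal C}=O(n^{-1/2})$. If also $\|\mu_n-\mu\|_{\mathcal C}\to0$ for some $\mu\in L^1(\rr^d)$, then $\|\mathcal L(Y_n)-\varphi_V-n^{-1/2}\mu\|_{\mathcal C}=o(n^{-1/2})$.
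\end{lemma}

The bound on $(\gamma_j)_{yy}$ in \eqref{basic} is not integrable at $t_j$. To avoid a logarithmic loss in Lemma \ref{lem:weak}, we use a cancellation along the level curves of $R$.

\begin{lemma}\label{lem:cancel}
Fix $f\in\mathcal E_1$ and $t_0>0$. For $t\in[t_0,T]$, let $\phi(s,y):=\int p(s,y;t,x)f'(x)\,\dd x$. Let $\Theta$ be a measurable map from $[t_0/2,T]\times\rr\times[0,1]$ to a separable Banach space, with
\[
\|\Theta(s,y,r)\|\le Cw(y)^{-2},\qquad\|\Theta(s,y,r)-\Theta(\tilde s,\tilde y,r)\|\le C(|s-\tilde s|+|y-\tilde y|)^\alpha.
\]
Then $\int_{s_1}^{s_2}\!\int_\rr\phi_{yy}(s,y)\,\Theta(s,y,R(s,y))\,\dd y\,\dd s\to0$ as $t-s_1\downarrow0$, uniformly in $s_2\in(s_1,t)$, $t$ and $\Theta$.
\end{lemma}

We prove the four lemmas in turn.

\medskip

\noindent\textbf{Proof of Lemma \ref{lem:weak}. Step 1: the expansion.} Let $\|\psi\|_{C_b^6}\le1$. By \eqref{dec},
\begin{equation}\label{w1}
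\E[\psi(Y_n)]=\E[\psi(M_n(T))]+n^{-1/2}\,\E[\nabla\psi(Y)\cdot Q_n]+O(n^{-1/2-\delta}).
\end{equation}
Let $\Pi_n(s)$ and $\Pi(s)$ be the time derivatives of the quadratic covariation matrices of $M_n$ and $M$. Put $U(s,z):=\E[\psi(z+M(T)-M(s))]$. It\^o's formula gives
\begin{equation}\label{w2}
\E[\psi(M_n(T))]=\E[U(0,M_n(0))]+\frac12\int_0^T\E\big[(\Pi_n-\Pi)(s):\nabla^2U(s,M_n(s))\big]\dd s.
\end{equation}
Outside an event of probability $O(n^{-1/2-\delta})$, $M_n(0)$ equals the corresponding sum over the unmodified initial positions. Its summands are i.i.d., centered, and have a moment of order $\theta>3$. Replace them one by one by Gaussian vectors and expand to third order. A second replacement in the third order terms yields
\begin{equation}\label{w3}
\E[U(0,M_n(0))]=\E[\psi(Y)]+\frac1{6\sqrt n}\,\langle\Gamma^{\otimes3},\lambda\rangle:\E[\nabla^3\psi(Y)]+O(n^{-1/2-\delta}).
\end{equation}

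Next, $\Pi_n=2\int\gamma\otimes\gamma\,\dd\Sigma_n(F_n)$ and $\Pi=2\int\gamma\otimes\gamma\,\dd\Sigma(R)$. Let $\nu(s):=\sum_j\mathbf 1_{\{s<t_j\}}\nu_{t_j}(s)$, and note that $\nu^{1/2}$ is bounded in $L^{3/2}(0,T)$. Integration by parts and $\int\omega^2G_n^2\,\dd y\prec1$ give
\begin{equation}\label{w4}
\sqrt n\,(\Pi_n-\Pi)(s)=-\int_\rr\sigma(R)^2(\gamma\otimes\gamma)_y\,G_n\,\dd y+O_\prec\big(n^{-1/2}\nu(s)^{1/2}\big).
\end{equation}
The factor in front of $G_n$ is of size $\nu^{1/2}\omega^2$, so the bound $G_n\prec w^{-1}$ is not enough. We claim that
\begin{equation}\label{cov}
\E\big[G_n(s,y)\nabla^2U(s,M_n(s))\big]\prec w(y)^{-2},\qquad|c(s,y)|\le Cw(y)^{-2}.
\end{equation}
By Proposition \ref{prop:field}, we may replace $G_n(s,y)$ by $L_n^{s,y}(s)$. It\^o's formula for $L_n^{s,y}(r)\nabla^2U(r,M_n(r))$, $r\in[0,s]$, produces three expectations.
\begin{enumerate}[(i)]
\item The initial term is $\int p(0,z;s,y)\,\E[G_n(0,z)\nabla^2U(0,M_n(0))]\,\dd z$. For $z\notin I_n$, we have $|G_n(0,z)|\le Cw(z)^{-2}$. For $z$ in the interior of $I_n$, the summands of $G_n(0,z)$ are centered. Deleting the matching summand from $M_n(0)$ bounds the expectation by
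\[
C\,\E\big[|\mathbf 1_{\{X_1(0)\le z\}}-F_\lambda(z)|\,|\Gamma(X_1(0))|\big]\le Cw(z)^{-2}.
\]
\item The covariation of $L_n^{s,y}$ and $M_n$ contributes at most
\[
C\int_0^s\E\big\langle p(r,\cdot;s,y)\,\omega,\varrho^{(n)}(r)\big\rangle\dd r\le\frac C{w(y)^2}\int_0^s\frac{\E\langle w^3,\varrho^{(n)}(r)\rangle}{\sqrt{s-r}}\,\dd r\le\frac C{w(y)^2}.
\]
\item The drift of $\nabla^2U(r,M_n(r))$ contributes at most $C\int_0^s\|L_n^{s,y}(r)\|_{L^2}\|(\Pi_n-\Pi)(r)\|_{L^2}\dd r$. By \eqref{L} and Proposition \ref{prop:field}, $\|G_n\|_{L^2}\prec n^{1/4}w^{-2}$. So \eqref{w4} gives $\|\Pi_n-\Pi\|_{L^2}\prec n^{-1/4}\nu^{1/2}$, and by \eqref{L} the contribution is $O_\prec(w(y)^{-2})$.
\end{enumerate}
This proves the first bound in \eqref{cov}. The covariance $c(s,y)$ consists of an initial term and a covariation term, which are bounded as in (i) and (ii).

By Proposition \ref{prop:field} and \eqref{dec}, the expectation in \eqref{cov} is within $O(n^{-\delta})$ of
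\[
\E\big[G(s,y)\nabla^2U(s,M(s))\big]=\E\big[G(s,y)\nabla^2\psi(Y)\big]=\E\big[(c(s,y)\cdot\nabla)\nabla^2\psi(Y)\big].
\]
The difference is also $O_\prec(w(y)^{-2})$, so \eqref{interp} applies to it with $j=2$. Let $\kappa_0(z)$ be the sum of the first two terms of $\kappa_3[z\cdot J]$. Combining \eqref{w1}--\eqref{w4}, we obtain \eqref{weak} with
\begin{equation}\label{mun}
\langle\psi,\mu_n\rangle:=\E[\nabla\psi(Y)\cdot Q_n]+\tfrac16\,\E[\kappa_0(\nabla)\psi(Y)].
\end{equation}

\noindent\textbf{Step 2: the measures $\mu_n$.} Formula \eqref{mun} involves only $G$, which we now realize on one probability space for all $n$. If $(Y,S)$ is centered Gaussian and $H$ is real-valued with a Lipschitz gradient, Gaussian integration by parts gives
\begin{equation}\label{ibp}
\E[\nabla\psi(Y)H(S)]=\E\big[\psi(Y)\,V^{-1}\big(YH(S)-\E[YS^\top]\nabla H(S)\big)\big].
\end{equation}
Apply this to each term of $Q_n$, and write the last term of \eqref{mun} with Hermite polynomials. This yields $\langle\psi,\mu_n\rangle=\E[\psi(Y)\Xi_n]$. By \eqref{basic} and \eqref{cov}, all terms of $\Xi_n$ are bounded in $L^1(\pp)$, except possibly
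\begin{equation}\label{sing}
-J_{x_j}(\m)\cdot\int_0^{t_j'}\!\!\int_\rr(\gamma_j)_{yy}(s,y)\,\Theta_n(s,y,R(s,y))\,\dd y\,\dd s,
\end{equation}
where
\[
\Theta_n(s,y,r):=V^{-1}\big(YH_n^a(r,G(s,y))-c(s,y)\,\partial_zH_n^a(r,G(s,y))\big).
\]
By \eqref{basic} and Lemma \ref{lem:holder}, the $L^1(\pp)$-valued maps $\Theta_n$ satisfy the hypotheses of Lemma \ref{lem:cancel}, uniformly in $n$. So the part of \eqref{sing} with $s\ge t_j-\eps$ is uniformly small for small $\eps$. The rest is bounded by \eqref{basic}. Hence $\sup_n\E|\Xi_n|<\infty$.

Now let $J$ be $C^2$. Then $H_n^J$ converges to $\frac12\sum_{i,j}J_{x_ix_j}(\m^\infty)z_iz_j$, together with its gradient. Since $R_y>0$, the functions $a$ and $b$ are differentiable at $R(s,y)$ for almost all $(s,y)$. At such points $H_n^a(R,z)\to a'(R)z^2/2$ and $\partial_zH_n^a(R,z)\to a'(R)z$, and likewise for $b$. For continuous $h$,
\[
\int_0^1n(b_n-b)h\,\dd u=\int_0^1b'(u)\,(nu-\lfloor nu\rfloor)\,h(u)\,\dd u+o(1)\longrightarrow\frac12\int_0^1b'h\,\dd u.
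\]
Thus $n(b_n-b)\to b'/2$ and $n(a_n-a)\to a'/2$ weak-$*$ in $L^\infty$. The functions $\gamma_j(q)$ and $(\gamma_j)_y(q)$ converge almost everywhere and are bounded in $L^{3/2}(\dd s\,\dd u)$, so they converge in $L^1$. The terms with $\mathcal D_n$ therefore converge to the second term of \eqref{k1}.

In the other integrals we pass to the limit by dominated convergence away from the times $t_j^\infty$. Near these times we use the uniform integrability of $\nu^{1/2}$ and Lemma \ref{lem:cancel}, which also shows that the improper integrals in \eqref{k1} and \eqref{k3} converge. We conclude that $\Xi_n$ has a limit $\Xi$ in $L^1(\pp)$. For centered $S_1,S_2$ jointly Gaussian with $Y$,
\[
\E[\nabla\psi(Y)S_1S_2]=\E[S_1S_2]\,\E[\nabla\psi(Y)]+\E\big[(\E[S_1Y]\cdot\nabla)(\E[S_2Y]\cdot\nabla)\nabla\psi(Y)\big].
\]
Undoing \eqref{ibp} and using this identity gives $\E[\psi(Y^\infty)\Xi]=\E[\kappa^\infty(\nabla)\psi(Y^\infty)]=\langle\psi,\mu\rangle$. Finally,
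\[
|\mu_n(A)-\mu(A)|\le\E|\Xi_n-\Xi|+\E\big[|\Xi|;\,\mathrm{dist}(Y^\infty,\partial A)\le|Y-Y^\infty|\big].
\]
This tends to $0$ uniformly in $A\in\mathcal C$, by the elementary bound
\begin{equation}\label{shell}
\mathrm{Leb}\{z:|z|\le r,\ \mathrm{dist}(z,\partial A)\le\eps\}\le C\eps r^{d-1},\qquad A\in\mathcal C,\quad\eps\le1\le r.
\end{equation}
The lemma is proved. \ep

\medskip

\noindent\textbf{Proof of Lemma \ref{lem:gauss}.} The components of $\gamma^\infty(q)\sigma$ are linearly independent in $L^2([0,T]\times[0,1])$. Indeed, if $z\cdot\gamma^\infty(q)=0$ almost everywhere, then $R_y>0$ and continuity give $z\cdot\gamma^\infty(0,\cdot)=0$ as well. Then $z\cdot Y^\infty=0$, and so $z=0$. We can therefore choose \emph{bounded} orthonormal functions $e=(e_1,\ldots,e_d)$ such that $P_n:=\iint\gamma(q)\sigma\otimes e\,\dd u\,\dd s$ has an invertible limit.

For deterministic $h\in\rr^d$ with $|h|\le1$, a superscript $h$ indicates that $\W$ is replaced by $\W+h\cdot e\,\dd s\,\dd u$. By Lemma \ref{lem:contr}, $q_n^h$ and $Y_n^h$ are defined for all $h$ simultaneously, and
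\begin{equation}\label{shift}
\sup_{s,u}|q_n^h-q_n^{\tilde h}|\le\frac{C|h-\tilde h|}{\sqrt n},\qquad|Y_n^h-Y_n^{\tilde h}|\le C|h-\tilde h|\,\frac1n\sum_iw_i^*.
\end{equation}
By the Cameron--Martin theorem, $\|S^h\|_{L^N}\le C\|S\|_{L^{2N}}$ for every functional $S$ of the initial data, $\beta$ and $\W$. So all our $\prec$-estimates, including \eqref{dec}, remain valid after the shift, uniformly in $h$. We have
\[
M_n^h(T)-M_n(T)-P_nh=\iint\big(\gamma(q_n^h)-\gamma(q_n)\big)\sigma_n\,\dd\W+\iint\big(\gamma(q_n^h)\sigma_n-\gamma(q)\sigma\big)\,h\cdot e\,\dd u\,\dd s.
\]
By \eqref{shift}, $|\gamma_j(q_n^h)-\gamma_j(q_n)|\le C\nu_{t_j}^{1/2}\omega(q_n)|h|/\sqrt n$. Using this for $s\le t_j'$, we see that the first integral is $O_\prec(n^{-1/2}|h|+\eps_n^{1/2})$. The second is $O_\prec(n^{-1/2}|h|)$, by \eqref{quant} and $D_n^h\prec n^{-1/2}w^{-1}$. Furthermore, $G^h-G$ is deterministic, and it is bounded by $|h|\,\|G\|_{L^2}\le C|h|w^{-3/2}$. Hence $Q_n^h-Q_n\prec|h|$, and \eqref{dec} gives
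\[
Y_n^h-Y_n-P_nh\prec n^{-1/2}(|h|+n^{-\delta}).
\]
Let $\eps\le\delta$. A $1/n$-net and \eqref{shift} upgrade this to
\begin{equation}\label{unif}
\sup_{|h|\le\eta^{3/4}}|Y_n^h-Y_n-P_nh|\prec n^{-1/2}\eta^{3/4}.
\end{equation}

Take an independent standard normal vector $\zeta'$ and set $\zeta:=\eta\iint e\,\dd\W+\sqrt{1-\eta^2}\,\zeta'$. Then $\zeta$ is standard normal and uncorrelated with the Gaussian field $\W-\eta\zeta\cdot e\,\dd s\,\dd u$. Thus $\zeta$ is independent of this field and of the initial data, and hence of $Y_n^\circ:=Y_n^{-\eta\zeta}$. The event $\{|\eta\zeta|>\eta^{3/4}\}$ is negligible, so \eqref{unif} implies \eqref{gauss}. \ep

\medskip

\noindent\textbf{Proof of Lemma \ref{lem:smooth}.} With $\delta$ from \eqref{weak}, choose $\eta=n^{-\eps}$ such that $\eta^{-2d-12}\le n^{\delta/2}$, and then choose $N$ such that $\eta^{N-d}\le1/n$. Let $K\in C_c^\infty(\rr^d)$ have integral $1$ and vanishing moments of orders $1,\ldots,N-1$. Put $K_n(z):=\eta^{-2d}K(z/\eta^2)$. The $N$-th derivatives of the density $\rho_n$ of $\widetilde Y_n$ are $O(\eta^{-N-d})$ in $L^1\cap L^\infty$. By Taylor's formula,
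\begin{equation}\label{s1}
\|\rho_n-\rho_n*K_n\|_{L^1\cap L^\infty}+\|\varphi_V-\varphi_V*K_n\|_{L^1}=O(1/n).
\end{equation}
By \eqref{gauss} and \eqref{weak},
\[
\rho_n*K_n(z)=\E[K_n(z-\widetilde Y_n)]=\varphi_V*K_n(z)+O(n^{-1/2}\eta^{-2d-12})=O(1).
\]
So the densities $\rho_n$ are uniformly bounded. Now \eqref{gauss}, $Y_n\prec1$ and \eqref{shell} with $r=\eta^{-1/(4d)}$ give $\|\mathcal L(Y_n)-\rho_n\|_{\mathcal C}=o(n^{-1/2})$. Convolution with $K_n$ increases $\|\cdot\|_{\mathcal C}$ by a factor of at most $\|K\|_{L^1}$. Together with \eqref{s1}, this shows that
\[
\|\mathcal L(Y_n)-\mathcal L(Y_n)*K_n\|_{\mathcal C}=o(n^{-1/2}).
\]
Apply \eqref{weak} to $\psi(z)=\int\mathbf 1_A(z+y)K_n(y)\,\dd y$, whose $C_b^6$-norm is $O(\eta^{-12})$. We obtain
\[
\|\mathcal L(Y_n)-\varphi_V-n^{-1/2}\mu_n*K_n\|_{\mathcal C}=o(n^{-1/2}).
\]
Both assertions follow, the second because $\mu*K_n\to\mu$ in $L^1$. \ep

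\medskip

\noindent\textbf{Proof of Lemma \ref{lem:cancel}.} Write $h:=t-s$ and $\varkappa(h):=|\log h|^{1/4}$. Fix a small $\eps>0$. For small $h$, Lemma \ref{lem:pde}(a) gives $R_y\ge e^{-C(1+y^2)}\ge h^\eps$ on $[s,t]\times\{|y|\le\varkappa(h)+1\}$. Consider the level curves $y_s(x):=q(s,R(t,x))$. They satisfy $\partial_sy_s=-(R_s/R_y)(s,y_s)$ and $\partial_xy_s=R_y(t,x)/R_y(s,y_s)$. Hence, by Lemma \ref{lem:pde}(b), for $|x|\le\varkappa(h)$,
\[
|\partial_sy_s|\le Ch^{-\eps},\qquad|y_s-x|\le Ch^{1-\eps},\qquad|\partial_xy_s-1|\le Ch^{\alpha/2}.
\]
The values of $y$ outside $y_s([-\varkappa(h),\varkappa(h)])$ contribute $O(h^{-1}e^{-\varkappa(h)/C})$ to the inner integral. For the others, substitute $y=y_s(x)$ and use the backward equation in the form
\[
a(R(t,x))\,\phi_{yy}(s,y_s)=-\frac{\dd}{\dd s}\phi(s,y_s)+\big(\partial_sy_s-b(R(t,x))\big)\phi_y(s,y_s).
\]
Since $R(s,y_s(x))=R(t,x)$ and $|\partial_y^i\phi|\le Ch^{-i/2}\omega$, the inner integral equals
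\[
-\int_{|x|\le\varkappa(h)}\frac{\Theta(t,x,R(t,x))}{a(R(t,x))}\,\frac{\dd}{\dd s}\phi(s,y_s(x))\,\dd x+O\big(h^{-1+\alpha/2}+h^{-1}e^{-\varkappa(h)/C}\big).
\]
The error is integrable at $h=0$. In the main term, integrate first in $s$. For each $x$, the admissible $s$ form an interval, so we get an increment of $\phi(s,y_s(x))$. By Lemma \ref{lem:pde}(c), the total is bounded in norm by
\[
C\int_\rr w(x)^{-2}\sup_{h\le t-s_1,\;|y-x|\le\sqrt h}\int_\rr\varphi_{Ch}(z-y)\,|f'(z)-f'(x)|\,\dd z\,\dd x.
\]
This tends to $0$ with $t-s_1$ by dominated convergence. \ep

\section{Proof of Theorem \ref{thm2}}\label{sec:thm2}

The plan is to express the distribution function of $\tau^{(n)}$ through the running maximum of $Z_n$, and to apply Lemma \ref{lem:smooth} to this maximum. Let $\xi^{(n)}(s):=\sqrt n(\m_n(s)-\m(s))$. Since $f_j\in\mathcal E_3$, we can use \eqref{ito} with $\phi=f_j'$. By Proposition \ref{prop:field},
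\begin{equation}\label{semi}
\dd\xi_j^{(n)}(s)=\Big(-\int_\rr(\A_sf_j')\,G_n\,\dd y+O_\prec(n^{-1/2})\Big)\dd s+\int_0^1f_j'(q_n)\,\sigma_n\,\W(\dd s,\dd u).
\end{equation}
The drift and the density of the quadratic variation are $O_\prec(1)$. So Kolmogorov's criterion gives
\begin{equation}\label{hold}
\|\xi^{(n)}\|_{C^r([0,T])}\prec1,\qquad r\in(0,1/2).
\end{equation}
In particular, at times up to slightly beyond $\tau$ we may again assume that $J$ has compact support and is globally $C^{1,1}$, respectively $C^2$. We have
\begin{equation}\label{mv}
Y_n(s):=\sqrt n\,\big(Z_n(s)-Z(s)\big)=\xi^{(n)}(s)\cdot\int_0^1\nabla J\big(\m(s)+u\,\xi^{(n)}(s)/\sqrt n\big)\,\dd u,
\end{equation}
and $\m$ is Lipschitz because $\m_j'(s)=\langle\A_sf_j,\varrho(s)\rangle$. Hence $Y_n(\cdot)$ also satisfies \eqref{hold}. Since $Z'(\tau)=\langle\A_\tau g,\varrho(\tau)\rangle\ne0$, the function $g$ is not constant, and $v(\tau)>0$ by Remark \ref{rmk:V}.

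By the monotonicity of distribution functions, it suffices to prove \eqref{BE2} and \eqref{EW2} along an arbitrary sequence $z_n$ with $|z_n|\le\log n$. Put $s_n:=\tau+\chi z_n/\sqrt n$ and
\[
Y_n^*:=\sqrt n\,\Big(\max_{s\le s_n}Z_n(s)-Z(s_n)\Big),\qquad\mathcal N(s):=\int_0^s\!\!\int_0^1g'(q(\tau,u))\,\sigma(u)\,\W(\dd r,\dd u).
\]
The process $\mathcal N$ is a Brownian motion with variance $\varsigma^2$ per unit time. We use two lemmas, which are proved at the end of the section.

\begin{lemma}\label{lem:reg}
The functions $Z'$ and $v$ are Lipschitz near $\tau$. They are $C^1$ there if $J$ is $C^2$.
\end{lemma}

\begin{lemma}\label{lem:max}
For a small $\delta_0>0$ and $\Delta:=n^{-1+\delta_0}$, we have
\[
Y_n^*=Y_n(s_n)+\frac{E_n}{\sqrt n}+O_\prec(n^{-1/2-\delta_0}),
\]
where
\[
E_n:=\max_{0\le r\le\Delta}\Big(\sqrt n\,\big(\mathcal N(s_n-r)-\mathcal N(s_n)\big)-nZ'(\tau)r\Big).
\]
\end{lemma}

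By scaling, $E_n$ has the law of the maximum over $[0,n^{\delta_0}]$ of a Brownian motion with variance $\varsigma^2$ and drift $-Z'(\tau)$. The maximum over $[0,\infty)$ is exponential with mean $\varsigma^2/(2Z'(\tau))$. Thus $E_n\prec1$ and $\E[E_n]\to\varsigma^2/(2Z'(\tau))$.

We now use Section \ref{sec:thm1} with all times equal to $s_n$. The variable $Y=M(s_n)$ differs by $O_\prec(\sqrt\Delta)$ from $M(s_n-\Delta)$, which is independent of $E_n$. By Lemma \ref{lem:max} and \eqref{dec},
\[
\E[\psi(Y_n^*)]=\E[\psi(Y_n(s_n))]+n^{-1/2}\,\E[E_n]\,\E[\psi'(Y)]+O\big(n^{-1/2-\delta}\|\psi\|_{C_b^2}\big).
\]
So Lemma \ref{lem:weak} holds for $Y_n^*$, with $\kappa_1$ replaced by $\kappa_1^*:=\kappa_1+\varsigma^2/(2Z'(\tau))$. In the notation of the proof of Lemma \ref{lem:gauss}, $|E_n^h-E_n|\le C\sqrt n\,\Delta|h|$ for all $h$. Hence that lemma also holds for $Y_n^*$, with $Y_n^\circ=Y_n(s_n)^{-\eta\zeta}+n^{-1/2}E_n^{-\eta\zeta}$. Lemma \ref{lem:smooth} therefore applies to $Y_n^*$.

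Since $Z'(\tau)>0$, we have $Z<\ell$ on $[0,\tau)$, and so $\{Z_n(0)\ge\ell\}$ is negligible. Outside this event, $\tau^{(n)}\le s_n$ is equivalent to $Y_n^*\ge-\sqrt{v(s_n)}\,\tilde z_n$, where
\[
\tilde z_n:=\frac{\sqrt n\,(Z(s_n)-Z(\tau))}{\sqrt{v(s_n)}}=z_n+O\Big(\frac{z_n^2}{\sqrt n}\Big)
\]
by Lemma \ref{lem:reg}. Thus $\pp(\tau^{(n)}\le s_n)=\Phi(\tilde z_n)+O(n^{-1/2})=\Phi(z_n)+O(n^{-1/2})$, which is \eqref{BE2}. If $J$ is $C^2$, then
\begin{align*}
\tilde z_n&=z_n+\frac{z_n^2}{\sqrt n}\Big(\frac\chi2\Big(\frac{Z''}{Z'}-\frac{v'}v\Big)(\tau)+o(1)\Big),\\
\pp(\tau^{(n)}\le s_n)&=\Phi(\tilde z_n)+\frac{\varphi_1(z_n)}{\sqrt n}\Big(\frac{\kappa_1^*}{\sqrt{v(\tau)}}+\frac{\kappa_3}{6v(\tau)^{3/2}}(z_n^2-1)\Big)+o(n^{-1/2}).
\end{align*}
Expanding $\Phi$ at $z_n$ gives \eqref{EW2}. It remains to prove the two lemmas.

\medskip

\noindent\textbf{Proof of Lemma \ref{lem:reg}.} We have $\m_j'(t)=\int f_j'\,\dd B(R(t,\cdot))+\int f_j''\,\dd\Sigma(R(t,\cdot))$. Integrating by parts in the increments of $\m_j'$ and using Lemma \ref{lem:pde}(b), we find $\m_j''(t)=-\int(\A_tf_j')R_t\,\dd y$. This is continuous for $t>0$.

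Next, let $\xi_j(t):=-\int f_j'G(t,\cdot)\,\dd y$. For $0<s<t$, the variable
\[
\xi_j(t)-\xi_j(s)+\int_s^t\!\!\int_\rr(\A_rf_j')\,G\,\dd y\,\dd r-\int_s^t\!\!\int_0^1f_j'(q)\,\sigma\,\dd\W
\]
is $O_\prec(n^{-\delta})$ by \eqref{semi}, Proposition \ref{prop:field}, \eqref{quant} and \eqref{interp}. Its law does not depend on $n$, so it vanishes. It\^o's product rule and Lemma \ref{lem:holder} then show that $\E[\xi_i(t)\xi_j(t)]$ is $C^1$ in $t>0$. The lemma follows from
\[
Z'=\nabla J(\m)\cdot\m',\qquad v=\sum_{i,j}J_{x_i}(\m)J_{x_j}(\m)\,\E[\xi_i\xi_j].
\]
\ep

\medskip

\noindent\textbf{Proof of Lemma \ref{lem:max}.} For $|s-\tau|\le n^{-1/3}$, Proposition \ref{prop:field}, \eqref{tails} and Lemma \ref{lem:pde}(b) give $F_n(s,\cdot)-R(\tau,\cdot)\prec n^{-1/3}\wedge w^{-2}$. By \eqref{quant} and \eqref{interp}, we can choose $\delta_0\le1/10$ such that, for these $s$,
\begin{equation}\label{frozen}
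\int_0^1\big|g'(q_n(s,u))\,\sigma_n(u)-g'(q(\tau,u))\,\sigma(u)\big|^2\dd u\prec n^{-4\delta_0}.
\end{equation}
We must compare $E_n$ with
\begin{equation}\label{over}
\sqrt n\,\big(Y_n^*-Y_n(s_n)\big)=\max_{0\le r\le s_n}\Big(\sqrt n\,\big(Y_n(s_n-r)-Y_n(s_n)\big)-n\big(Z(s_n)-Z(s_n-r)\big)\Big).
\end{equation}
Since $Z<\ell$ on $[0,\tau)$ and $Z'(\tau)>0$, we have $Z(s_n)-Z(s_n-r)\ge r/C$ for all $r\le s_n$ and large $n$. Apply \eqref{hold} to $Y_n(\cdot)$ with an exponent close to $1/2$. It shows that, outside a negligible event, the expression being maximized is negative for all $r\ge\Delta$. The maximum is always $O(n)$, so we may restrict it to $r\le\Delta$.

The following estimates hold with a supremum over $r\le\Delta$. By Lemma \ref{lem:reg},
\[
n\big(Z(s_n)-Z(s_n-r)\big)=nZ'(\tau)r+O(\sqrt n\,\Delta\log n).
\]
By \eqref{mv}, and \eqref{hold} with exponent $1/3$,
\[
Y_n(s_n-r)-Y_n(s_n)=\nabla J(\m(\tau))\cdot\big(\xi^{(n)}(s_n-r)-\xi^{(n)}(s_n)\big)+O_\prec\big(\Delta+n^{-1/2}\Delta^{1/3}\big).
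\]
By \eqref{semi} and \eqref{frozen}, the first term on the right equals $\mathcal N(s_n-r)-\mathcal N(s_n)+O_\prec(\Delta+\sqrt\Delta\,n^{-2\delta_0})$. Altogether, \eqref{over} differs from $E_n$ by
\[
O_\prec\big(\sqrt n\,\Delta+\Delta^{1/3}+\sqrt{n\Delta}\,n^{-2\delta_0}\big)=O_\prec(n^{-\delta_0}).
\]
\ep

\section{Applications and optimality}\label{sec:appl}

\subsection{Market diversity and its hitting times}

Let $\mu_i:=e^{X_i}/\sum_je^{X_j}$ now denote the market weights. Following \cite[Section 5]{ASZ}, we consider the normalized entropy, $\ell^r$-norm with $r\in(0,1)$, and geometric mean:
\begin{equation}\label{div}
-\sum_i\mu_i\log\mu_i-\log n,\qquad n^{1-1/r}\Big(\sum_i\mu_i^r\Big)^{1/r},\qquad n\Big(\prod_i\mu_i\Big)^{1/n}.
\end{equation}
They correspond to $J=\log x_1-x_2/x_1$, $x_1^{1/r}/x_2$ and $e^{x_1}/x_2$, with $(f_1,f_2)=(e^x,xe^x)$, $(e^{rx},e^x)$ and $(x,e^x)$.

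\begin{corollary}\label{cor}
Let $b,\sigma$ be Lipschitz, and let $\langle e^{(3+\eps)x}+e^{-\eps x},\lambda\rangle<\infty$ for some $\eps>0$. For each process in \eqref{div}, the expansion \eqref{EW1} holds at any finite set of distinct positive times. Theorem \ref{thm2} applies, after a change of sign if needed, to every level with $0<\tau<\infty$ and $Z'(\tau)\ne0$. Moreover, for such a level,
\begin{equation}\label{twosided}
\sup_{s>0}\Big|\pp\big(|\tau^{(n)}-\tau|\ge s/\sqrt n\big)-2\big(1-\Phi(s/\chi)\big)\Big|=o(n^{-1/2}).
\end{equation}
\end{corollary}

\noindent\textbf{Proof.} Take $\vartheta_+-1=\vartheta_-=\theta-3>0$ small. Then Assumption \ref{asmp} holds and $f_1,f_2\in\mathcal E_3$. In each case $J$ is smooth with a non-vanishing gradient, and $1,f_1,f_2$ are linearly independent. So $V$ is invertible by Remark \ref{rmk:V}. Finally, $\mathsf p$ is even, so the corrections at $z$ and $-z$ in \eqref{EW2} cancel, which gives \eqref{twosided}. \ep

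\medskip

The corollary allows initial capitalizations with a Pareto upper tail of any index above $3$, whereas \cite{ASZ} excludes all Pareto tails. The probability in \eqref{twosided} is the source of the first term in the portfolio estimates of \cite[Corollary 1.8]{ASZ}. That term is thus accurate to $o(n^{-1/2})$, uniformly in $s$.

\subsection{Optimality}

\begin{proposition}\label{prop:sharp}
\begin{enumerate}[(a)]
\item The order $n^{-1/2}$ is attained in \eqref{BE1} and in \eqref{BE2}.
\item For every $\alpha\in(0,1)$, the bound \eqref{BE1} can fail if $b$ is only $\alpha$-H\"older, or if $\nabla J$ is only $\alpha$-H\"older.
\item The bound \eqref{BE1} can fail if $\langle\omega^\theta,\lambda\rangle<\infty$ only for all $\theta<3$.
\end{enumerate}
\end{proposition}

\noindent\textbf{Proof.} Let $k=d=1$ and $\sigma=1$. Unless stated otherwise, $f_1(x)=J(x)=x$ and $\lambda$ is standard normal, so that $v(t)=1+t$.

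(a) For $b(r)=r$, formula \eqref{k1} gives $\kappa_1=t/2\ne0$. For $b=1$ and $\ell=1$, we get $\mathsf p(z)=(1-z^2)/(2\sqrt2)$.

(b) The function $b(r)=\sum_{l\ge0}2^{-\alpha l}\cos(2^{l+1}\pi r)$ is $\alpha$-H\"older and has integral $0$. If $n$ is a power of $2$, then $Y_n$ is normal with variance $1+t$ and mean $tn^{-1/2}\sum_ib(i/n)\ge tn^{1/2-\alpha}$. For $b=0$ and $J(x)=x+x|x|^\alpha$, the variable $Y_n$ has the law of $Y+n^{-\alpha/2}Y|Y|^\alpha$. In both cases \eqref{BE1} fails.

(c) Let $b=0$, $f_1(x)=e^x$, $\vartheta_+=1$, and let $\lambda$ be exponential with rate $3$. Then $Y_n$ is a normalized sum of i.i.d.\ variables that are bounded below, with finite variance and infinite third moment. By a theorem of \textsc{Ibragimov} \cite{Ib}, the rate $O(n^{-1/2})$ for such a sum requires the truncated third moments $\int_{-z}^zx^3\,\dd F(x)$ of the summands to be bounded in $z$. Here they are unbounded. \ep

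\end{document}
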